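\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wa}{\widetilde{W}}
\newcommand{\waf}{\widetilde{w}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\Q}{\check{Q}}
\newcommand{\cwl}{\check{\Lambda}}
\newcommand{\crho}{\check{\rho}}
\newcommand{\ca}{\check{\alpha}}
\newcommand{\cw}{\check{\omega}}
\newcommand{\amax}{\tilde{\alpha}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\zise}{\mathsf{zise}}
\newcommand{\Cat}{\mathsf{Cat}}
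\newcommand{\M}{\mathsf{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title{Strange Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Thiel and N.~Williams found the maximum, mean and variance of the size of a simultaneous core for a simply-laced affine Weyl group. With E.~Stucky, they extended the maximum and the mean to all types. We treat all moments in all types, by realizing the sizes as the eigenvalues of a Calogero--Moser operator on a finite-dimensional $\mathfrak{sl}_2$-module. One argument, common to all types, gives the variance
\[\frac{n_2\,hb(b-1)(h+b)(h+b+1)}{1440},\]
where $n_2$ is a weighted rank. We compute the third moment in every type, prove that every moment is a polynomial in $b(h+b)$, and write the $k$th cumulant, for $k\ge2$, as a universal sum over parabolic subsystems of rank at most $2k$. We also find the limit law in types $B$, $C$ and $D$, and prove the weak order conjecture of Thiel and Williams.
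\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: Moments of Simultaneous Cores}

A partition is an \emph{$(a,b)$-core} if none of its hook lengths is divisible by $a$ or by $b$. For coprime $a$ and $b$ these partitions form a finite set, so their number of boxes, $\size$, is a random variable under the uniform distribution. We denote its mean by $\mu$, its $k$th moment about the mean by $\mu_k$, and its $k$th cumulant by $\kappa_k$. Thus $\kappa_2=\mu_2$, $\kappa_3=\mu_3$ and $\kappa_4=\mu_4-3\mu_2^2$.

The mean was conjectured by D.~Armstrong and found by P.~Johnson~\cite{Joh}. The next two moments are due to M.~Thiel and N.~Williams~\cite{TW}; see also~\cite[Theorems 2 and 3]{EZ}.

\begin{theorem}[First three moments for $(a,b)$-cores]\label{thm:A}
For $\gcd(a,b)=1$,
\[\mu=\frac{(a-1)(b-1)(a+b+1)}{24},\qquad \mu_2=\frac{ab(a+b)}{60}\,\mu,\]
\[\mu_3=\frac{(2a-3)b(a+b)-3(a^2+1)}{42}\,\mu_2.\]
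\end{theorem}

Johnson also proved that all moments are polynomial, and S.~B.~Ekhad and D.~Zeilberger computed the first six~\cite{EZ}. C.~Even-Zohar established the limit law that they predicted. Let $\omega^2:=\sum_{j\ge1}Z_j^2/(\pi j)^2$, with $Z_j$ independent standard normal variables. Its law is the \emph{Cram\'er--von Mises distribution}.

\begin{theorem}[{Limit law for $(a,b)$-cores; C.~Even-Zohar~\cite{Eve}}]\label{thm:EZ}
As the coprime integers $a$ and $b$ both tend to infinity, $8\,\size/(ab(a+b))$ converges in law to the sum of two independent copies of $\omega^2$.
\end{theorem}

\subsection{Generalizations to All Types}

Let $\Phi\subset V$ be a reduced irreducible crystallographic root system of rank $n$, with simple roots $\Delta$, Weyl group $W$, coroot lattice $\Q$ and affine Weyl group $\wa=W\ltimes\Q$. Let $h$ be its Coxeter number and $\crho$ the half-sum of the positive coroots. Long roots have squared length $2$, and we put
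\[m_\alpha:=\frac{2}{\|\alpha\|^2}\in\{1,2,3\},\qquad n_j:=\sum_{\alpha\in\Delta}m_\alpha^j.\]
In simply-laced types every $n_j$ equals $n$. Unless stated otherwise, $b$ is a positive integer coprime to $h$. We abbreviate
\[u:=b(h+b),\qquad v:=(b-1)(h+b+1)=u-h-1.\]

Following~\cite{TW}, the set $\core(\wa,b)$ of \emph{$(\wa,b)$-cores} consists of the points of $\Q$ in the Sommers region (Section~\ref{sec:sommers}). Following E.~Stucky, Thiel and Williams~\cite{STW}, we measure them by
\[\size(x):=\frac h2\|x\|^2-\langle x,\crho\rangle.\]
This counts the boxes of $(a,b)$-cores in type $A_{a-1}$ and of self-conjugate $(2n,b)$-cores in type $C_n$. It agrees with the statistic of~\cite{TW} in simply-laced types. From now on $\mu$, $\mu_k$ and $\kappa_k=\kappa_k(\Phi;b)$ refer to $\size$ on $\core(\wa,b)$.

\begin{theorem}[{Maximum, mean and simply-laced variance; \cite{TW,STW}}]\label{thm:known}
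The maximum of $\size$ on $\core(\wa,b)$ is $n_1(b^2-1)(h+1)/24$, and its mean is $n_1v/24$. If $\Phi$ is simply laced, its variance is $nhuv/1440$.
\end{theorem}

The mean and variance were obtained one type at a time from Ehrhart theory, partly by computer. For self-conjugate cores, J.~Wang, L.~Wang and J.~Yang computed the moments up to the fourth~\cite{WWY}. Our first result is the variance in every type. Its proof makes no distinction between types, and gives the mean along the way.

\begin{theorem}[Variance of $\size$ in all types]\label{thm:var}
For every $\Phi$,
\[\mu_2=\frac{n_2\,huv}{1440}=\frac{n_2\,hb(b-1)(h+b)(h+b+1)}{1440}.\]
\end{theorem}

Thiel and Williams asked for the higher moments~\cite[Open Problem 8.1]{TW}, but suspected that already the third has no uniform product formula in $n$, $h$ and $b$~\cite[Remark 1.12]{TW}. In simply-laced types one further invariant suffices: the number $N$ of parabolic subsystems of type $D_4$. Here a \emph{parabolic subsystem} is the intersection of $\Phi$ with a subspace of $V$. In types $A_n,D_n,E_6,E_7,E_8$ one has $N=0,\binom n4,45,315,3150$.

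\begin{theorem}[Third moment of $\size$ in all types]\label{thm:third}
For every $\Phi$,
\[\mu_3=\frac{huv}{60480}\,(\gamma_1u-\gamma_0),\]
where $\gamma_1$ and $\gamma_0$ are as follows.
\[\begin{array}{c|cc}
\Phi&\gamma_1&\gamma_0\\\hline
\text{simply laced}&n(2h-3)&3n(h^2+1)+144N/h\\
B_n&4n^2+16n-12&3n(5n^2+26n+9)\\
C_n&32n^2-61n+30&3n(40n^2-44n+9)\\
F_4&324&10908\\
G_2&168&3948
\end{array}\]
\end{theorem}

The leading coefficient in the first row proves~\cite[Conjecture 8.4]{TW}.

For a general moment, Ehrhart theory only provides a quotient of two quasipolynomials in $b$, whose period can be as large as $60$. Both the periodicity and the denominator turn out to disappear.

\begin{theorem}[Polynomiality of all moments]\label{thm:poly}
Fix $\Phi$ and $k\ge2$. Each of $\mu_k$ and $\kappa_k$ equals $uv$ times a polynomial in $u$ of degree at most $k-2$. The same polynomial serves for all $b$ coprime to $h$.
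\end{theorem}

The next theorem describes the dependence on $\Phi$, and accounts for the appearance of $N$. For an irreducible parabolic subsystem $\Psi\subseteq\Phi$, put $m_\Psi:=\min_{\alpha\in\Psi}m_\alpha$.

\begin{theorem}[Uniform expansion of all cumulants]\label{thm:local}
Fix $k\ge2$. There are polynomials $g_k(X;b)$, indexed by the irreducible Cartan types $X$ of rank at most $2k$ and satisfying $\deg g_k(X;b)\le 3k-1-\rk X$, such that for every $\Phi$,
\[\kappa_k(\Phi;b)=\sum_{\Psi}m_\Psi^k\,g_k(\Psi;b).\]
The sum is over the irreducible parabolic subsystems of $\Phi$ of rank at most $2k$.
\end{theorem}

In particular, in each classical family every moment is a polynomial in $n$ and $b$.

\begin{corollary}[Limit law in types $B$, $C$ and $D$]\label{cor:limit}
As $n$ and $b$ both tend to infinity, $\size/(hu)$ converges in law to $\omega^2/8$ in types $B_n$ and $D_n$, and to $\omega^2/4$ in type $C_n$.
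\end{corollary}

Finally, we strengthen the statement about the maximum by proving~\cite[Conjecture 6.14]{TW}. This is the proposed analogue of J.~Vandehey's containment theorem for $(a,b)$-cores~\cite{Van}. The element $\waf_b$ is recalled in Section~\ref{sec:sommers}.

\begin{theorem}[Maximum in weak order]\label{thm:weak}
If $\waf\in\wa$ is dominant and $\waf^{-1}(0)\in\core(\wa,b)$, then every inversion of $\waf$ is an inversion of $\waf_b$.
\end{theorem}

\subsection{Proof Strategy and Summary}

We use two descriptions of $\size$.
\begin{itemize}
\item The values of $\size$ are the eigenvalues of an explicit operator on a graded vector space (Theorem~\ref{thm:spectrum}). Moments become traces, to which only terms of degree zero contribute. This controls the dependence on $b$.
\item On $\Q/b\Q$, the statistic is a sum of one term for each positive root (Lemma~\ref{lem:torus}). An expansion modelled on the cluster expansions of statistical mechanics then controls the dependence on $\Phi$.
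\end{itemize}

The graded space is not new. It is the invariant part of the finite-dimensional Cherednik algebra module studied by Y.~Berest, P.~Etingof and V.~Ginzburg~\cite{BEG} and by I.~Gordon and S.~Griffeth~\cite{GG}. Its Koszul resolution is also known, and its trigonometric realization and relation to the dilated alcove belong to I.~Cherednik's theory of perfect representations~\cite{Che}; see also~\cite{VV}. We derive the facts we need from quoted results, and our contribution is to use them to compute moments. Weighting cores by stabilizers, as in Section~\ref{sec:parabolic}, has a precedent in the work of M.~Fayers~\cite{Fay} and V.~Wang~\cite{Wan}.

Section~\ref{sec:weyl} fixes notation and proves Theorem~\ref{thm:weak}. Section~\ref{sec:dunkl} constructs the module, and Section~\ref{sec:size} uses it to prove Theorems~\ref{thm:var} and~\ref{thm:poly}. Section~\ref{sec:parabolic} proves Theorem~\ref{thm:local} and Corollary~\ref{cor:limit}. Theorem~\ref{thm:third} is proved in Section~\ref{sec:calc}, and Section~\ref{sec:open} lists some remaining problems.

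\section{Affine Weyl Groups and Cores}\label{sec:weyl}

\subsection{Root Systems}

Let $\amax=\sum_i a_i\alpha_i$ be the highest root, let $\cw_1,\dots,\cw_n$ be the fundamental coweights, and let $\cwl$ be the lattice they span. Let $e_1,\dots,e_n$ be the exponents. We have $\ca=m_\alpha\alpha$ and $\mathrm{ht}(\alpha)=\langle\crho,\alpha\rangle$.

We use the following standard facts~\cite{Bou}. The exponents are symmetric about $h/2$ and include all integers between $0$ and $h$ that are coprime to $h$. They are distinct, except that $h/2$ occurs twice in type $D_n$ with $n$ even. Every prime dividing $[\cwl:\Q]$ divides $h$. There are $h$ times as many roots of a given length as there are simple roots of that length.

Since a $W$-invariant quadratic form is determined by its trace, the last fact gives
\begin{equation}\label{eq:sums}
\sum_{\alpha\in\Phi^+}m_\alpha^j=\frac{hn_j}{2},\qquad
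\sum_{\alpha\in\Phi^+}m_\alpha^{j+1}\langle\alpha,x\rangle^2=\frac{hn_j}{n}\|x\|^2.
\end{equation}

\begin{lemma}\label{lem:h}
Let $\Psi\subsetneq\Phi$ be an irreducible parabolic subsystem, with Coxeter number $h(\Psi)$. Then
\[0<h-h(\Psi)=\sum_{\Psi'}\bigl(h(\Psi')-h(\Psi)\bigr),\]
where $\Psi'$ runs over the irreducible parabolic subsystems of rank $\rk\Psi+1$ containing $\Psi$.
\end{lemma}

\begin{proof}
For $j=0$, the second identity in~\eqref{eq:sums} does not depend on the scaling of the roots. Hence every unit vector $x$ in the span of $\Psi$ satisfies
\[h-h(\Psi)=\sum_{\alpha\in\Phi^+\setminus\Psi}m_\alpha\langle\alpha,x\rangle^2.\]
As $\Phi$ is irreducible, this cannot vanish for all such $x$. Group the roots $\alpha$ by the parabolic subsystem $\Psi'$ that they span together with $\Psi$. If $\Psi'$ is reducible, then $\alpha\perp\Psi$. Otherwise the group contributes $h(\Psi')-h(\Psi)$.
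\end{proof}

\subsection{The Sommers Region}\label{sec:sommers}

Let $\ac$ be the closed fundamental alcove. An element $\waf\in\wa$ is \emph{dominant} if $\waf\ac$ lies in the closed dominant chamber. We identify its \emph{inversions} with the affine root hyperplanes separating $\waf\ac$ from $\ac$.

Write $b=th+r$ with $0<r<h$. The \emph{Sommers region} is cut out by the inequalities $\langle x,\alpha\rangle\ge-t$ for the roots of height $r$ and $\langle x,\alpha\rangle\le t+1$ for the roots of height $h-r$. The following results hold in all types.

\begin{theorem}\label{thm:recall}
\leavevmode
\begin{enumerate}
\item \textup{\cite[Theorems 4.1 and 4.2]{TW}} There is a unique $\waf_b\in\wa$ with $\waf_b(\crho/h)=b\crho/h$. It maps the Sommers region onto $b\ac$.
\item \textup{\cite[Theorems 2.4 and 2.5]{TW}} There is a group of $[\cwl:\Q]$ isometries fixing $b\crho/h$ and acting freely on $b\ac\cap\cwl$, with exactly one point of $\Q$ in each orbit.
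\item \textup{(M.~Haiman~\cite{Hai})} $|b\ac\cap\Q|=\Cat(b):=\prod_{i=1}^n\frac{b+e_i}{1+e_i}$.
\end{enumerate}
\end{theorem}

Since $\waf_b$ is an isometry, it carries $\size$ on $\core(\wa,b)$ to the following statistic on $b\ac\cap\Q$, whose name we take from~\cite{TW}:
\begin{equation}\label{eq:zise}
\zise(x):=\frac h2\Bigl\|x-\frac{b\crho}{h}\Bigr\|^2-\frac{\|\crho\|^2}{2h}.
\end{equation}

\subsection{Theorem~\ref{thm:weak}: Maximum in Weak Order}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $\lambda=\waf^{-1}(0)$ and $y=\waf(\crho/h)$. The vector $y$ is dominant. It is $W$-conjugate to $\crho/h-\lambda$, and hence to $z=b\crho/h-\waf_b(\lambda)$. The condition $\waf_b(\lambda)\in b\ac$ says exactly that $\langle z,\gamma\rangle\le b/h$ for all $\gamma\in\Delta\cup\{-\amax\}$. So there is a set $\Gamma$ of roots, positively spanning $V$, with $\langle y,\gamma\rangle\le b/h$ for all $\gamma\in\Gamma$.

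For each $i$, some $\gamma\in\Gamma$ has $\langle\gamma,\cw_i\rangle>0$. This $\gamma$ is a positive root in which $\alpha_i$ occurs. As $y$ is dominant, $\langle y,\alpha_i\rangle\le\langle y,\gamma\rangle\le b/h$. Therefore
\[0<\langle y,\alpha\rangle\le\langle b\crho/h,\alpha\rangle\qquad\text{for all }\alpha\in\Phi^+.\]
Every affine root hyperplane separating $y$ from $\ac$ thus separates $b\crho/h=\waf_b(\crho/h)$ from $\ac$.
\end{proof}

In this proof both $y$ and $b\crho/h-y$ are dominant, so their inner product is nonnegative. Hence $\|y\|\le\|b\crho/h\|$, with equality only for $\waf=\waf_b$. This recovers the maximum and its uniqueness without any case analysis:
\begin{equation}\label{eq:range}
-\frac{\|\crho\|^2}{2h}\le\size(\lambda)\le(b^2-1)\frac{\|\crho\|^2}{2h}.
\end{equation}

\section{Dunkl Operators}\label{sec:dunkl}

\subsection{Singular Polynomials}

Let $S=\bigoplus_dS_d$ be the ring of complex polynomial functions on $V$. We identify a vector $\alpha$ with the linear function $\langle\alpha,\cdot\rangle$, and fix an orthonormal basis $\xi_1,\dots,\xi_n$ of $V$. For a parameter $c\in\C$ and $\xi\in V$, the \emph{Dunkl operator} on $S\otimes\bigwedge V$ is
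\[y_\xi(f\otimes\eta):=\partial_\xi f\otimes\eta-c\sum_{\alpha\in\Phi^+}\langle\alpha,\xi\rangle\frac{f-s_\alpha f}{\alpha}\otimes s_\alpha\eta.\]
With $W$ acting diagonally, every $f\in S$ satisfies
\begin{equation}\label{eq:comm}
[y_\xi,f]=\partial_\xi f-c\sum_{\alpha\in\Phi^+}\langle\alpha,\xi\rangle\frac{f-s_\alpha f}{\alpha}\,s_\alpha.
\end{equation}
A polynomial in $S=S\otimes\bigwedge^0V$ is \emph{singular} for $c$ if all $y_\xi$ annihilate it.

\begin{theorem}\label{thm:singular}
\leavevmode
\begin{enumerate}
\item \textup{(C.~Dunkl, M.~de Jeu and E.~Opdam~\cite{DJO})} If a nonconstant polynomial is singular for $c$, then $c(e_i+1)\in\Z$ for some $i$.
\item \textup{(M.~Feigin and A.~Silantyev~\cite{FS})} For each $i$ and each integer $m\ge0$, the space $S_{e_i+mh}$ contains a copy of the reflection representation that is singular for $c=e_i/h+m$. There are homogeneous generators $t_1,\dots,t_n$ of $S^W$ such that, for $m=0$, the first derivatives of $t_i$ span such a copy.
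\end{enumerate}
\end{theorem}

Let $\epsilon^+_\xi$ denote contraction with $\xi$ on $\bigwedge V$, and let $\epsilon^-_\xi$ denote exterior multiplication by $\xi$.

\begin{lemma}\label{lem:koszul}
Let $\theta:V\to S$ be a $W$-equivariant linear map whose image is singular for $c$. Then $d^\pm:=\sum_i\theta(\xi_i)\otimes\epsilon^\pm_{\xi_i}$ commutes with $S$, with $W$, and with the Dunkl operators of parameter $\pm c$.
\end{lemma}

\begin{proof}
The first two claims are clear. By~\eqref{eq:comm} they imply that $[y_\xi,d^\pm]$ is $S$-linear, so it suffices to prove that $y_\xi d^\pm(1\otimes\eta)=0$. We have $\theta(\xi_i)-s_\alpha\theta(\xi_i)=\langle\xi_i,\ca\rangle\theta(\alpha)$ and $s_\alpha\epsilon^\pm_{\ca}=\pm\epsilon^\pm_{\ca}$. At parameter $\pm c$ we therefore get
\[y_\xi d^\pm(1\otimes\eta)=\sum_i\Bigl(\partial_\xi\theta(\xi_i)-c\sum_{\alpha\in\Phi^+}\langle\alpha,\xi\rangle\langle\xi_i,\ca\rangle\frac{\theta(\alpha)}{\alpha}\Bigr)\otimes\epsilon^\pm_{\xi_i}\eta.\]
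Each bracket vanishes because $\theta(\xi_i)$ is singular for $c$.
\end{proof}

\subsection{A Finite-Dimensional Module}

Now take $c=b/h$. Since $b$ is congruent to an exponent modulo $h$, Theorem~\ref{thm:singular}(2) gives a nonzero equivariant map $\theta:V\to S_b$ with singular image. Let $J$ be the ideal generated by this image, and let $L:=S/J$. The ideal $J$ is stable under $W$ and, by~\eqref{eq:comm}, under the Dunkl operators.

\begin{lemma}
The space $L$ is finite-dimensional.
\end{lemma}

\begin{proof}
Otherwise $J$ has a complex zero $z\ne0$. Choose $f\in J$ whose order of vanishing $d\ge1$ at $z$ is minimal, and let $f_0$ be the degree $d$ part of $f(z+\cdot)$. If $\langle\alpha,z\rangle\ne0$, then $(f-s_\alpha f)/\alpha$ vanishes at $z$ to order at least $d$. Hence the degree $d-1$ part of $(y_\xi f)(z+\cdot)$ is obtained by applying to $f_0$ the Dunkl operator of the proper parabolic subsystem $\Phi\cap z^\perp$. That part is zero, since $y_\xi f\in J$.

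Thus $f_0$ is singular for $\Phi\cap z^\perp$. It is constant in the directions orthogonal to this subsystem, so it depends on the variables of some irreducible component $\Psi$. Fixing the other variables generically gives a nonconstant singular polynomial for $\Psi$. By Theorem~\ref{thm:singular}(1), $h$ divides a degree of $\Psi$. These degrees are at most $h(\Psi)$, contradicting Lemma~\ref{lem:h}.
\end{proof}

The $\theta(\xi_i)$ therefore form a regular sequence, and the Koszul complex $(S\otimes\bigwedge V,d^+)$ resolves $L$. Put $\Omega^j_d:=(S_d\otimes\bigwedge^jV)^W$ and $\Omega^j:=\bigoplus_d\Omega_d^j$. Taking invariants gives an exact sequence
\begin{equation}\label{eq:res}
0\to\Omega^n\to\cdots\to\Omega^0\to L^W\to0,\qquad d^+\Omega^j_d\subseteq\Omega^{j-1}_{d+b}.
\end{equation}
By L.~Solomon's theorem~\cite{Sol}, $\bigoplus_j\Omega^j$ is the exterior algebra over $S^W$ on $dt_1,\dots,dt_n$. So $L^W$ has Hilbert series $\prod_i(1-q^{b+e_i})/(1-q^{1+e_i})$ and dimension $\Cat(b)$. We write $\tr$ for the trace on $L^W$ divided by $\Cat(b)$.

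\subsection{Traces for $\mathfrak{sl}_2$}

On $S$, the operators
\[E:=\tfrac12\|x\|^2,\qquad F:=-\tfrac12\sum_iy_{\xi_i}^2,\qquad H:=[E,F]\]
commute with $W$ and form an $\mathfrak{sl}_2$-triple, and $H$ acts on $S_d$ by $d+\frac n2-c|\Phi^+|$~\cite{Hec}. For $c=b/h$ this scalar is $d-n(b-1)/2$.

\begin{lemma}\label{lem:sl2}
Let $\sigma:=\frac1n\sum_i(e_i-h/2)^2$. Then
\[\tr(FE)=\frac{nv}{24},\qquad \tr(F^2E^2)=\frac{nv}{1440}\bigl((5n-2)v-(h+2)^2-12\sigma-20\bigr).\]
\end{lemma}

\begin{proof}
The elements $e^Fe^{zE}$ and $e^{tH}$ of $SL_2(\C)$ have the same trace when $2+z=2\cosh t$. They then have the same trace on $L^W$. Put $s_j:=\sum_i\bigl((b+e_i)^{2j}-(1+e_i)^{2j}\bigr)$. The Hilbert series gives
\begin{align*}
\sum_{j\ge0}\tr(F^jE^j)\frac{z^j}{j!^2}&=\prod_{i=1}^n\frac{(1+e_i)\sinh((b+e_i)t/2)}{(b+e_i)\sinh((1+e_i)t/2)}\\
&=\exp\Bigl(\frac{s_1t^2}{24}-\frac{s_2t^4}{2880}+\cdots\Bigr).
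\end{align*}
Substituting $t^2=z-z^2/12+\cdots$, we find
\[\tr(FE)=\frac{s_1}{24},\qquad \tr(F^2E^2)=\frac{5s_1^2-2s_2-20s_1}{1440}.\]
The symmetry of the exponents gives $s_1=nv$ and $s_2=nv\bigl(v+\frac12(h+2)^2+6\sigma\bigr)$.
\end{proof}

\section{The Statistic $\size$ as a Spectrum}\label{sec:size}

\subsection{Jacobi Polynomials}

Let $\C[\Q]$ be the span of the functions $e^\lambda$ for $\lambda\in\Q$. \emph{Cherednik's operators} for the root system $\Phi^\vee$, with constant multiplicity $-c$, are
\[D_\xi:=\partial_\xi-c\sum_{\alpha\in\Phi^+}\frac{\langle\ca,\xi\rangle}{1-e^{-\ca}}(1-s_\alpha)+c\langle\crho,\xi\rangle.\]
We need three standard results from the theory of G.~Heckman and E.~Opdam.

\begin{theorem}[{\cite[Part I]{HS}, \cite{Opd89,Opd95}}]\label{thm:HO}
\leavevmode
\begin{enumerate}
\item The $D_\xi$ commute. For $p\in S^W$, the operator $p(D)$ preserves $\C[\Q]^W$. In the basis of orbit sums, indexed by dominant $\lambda\in\Q$, it is triangular for the dominance order, with diagonal entries $p(\lambda-c\crho)$.
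\item For $c<0$ there is a joint eigenfunction $P_\lambda$ of the $p(D)$, equal to the orbit sum of $\lambda$ plus lower orbit sums, and
\[P_\lambda(0)=\prod_{\alpha\in\Phi^+}\ \prod_{j=0}^{\langle\lambda,\alpha\rangle-1}\frac{j-c(\mathrm{ht}(\alpha)+1)}{j-c\,\mathrm{ht}(\alpha)}.\]
\item On invariant functions, $\|D\|^2:=\sum_iD_{\xi_i}^2$ and $F$ act as differential operators. Let $\delta=\prod_{\alpha\in\Phi^+}2\sinh(\ca/2)$ and $\delta_0=\prod_{\alpha\in\Phi^+}\ca$. On the open dominant chamber these differential operators satisfy
\begin{align*}
\delta^{-c}\,\|D\|^2\,\delta^{c}&=\nabla^2-c(c+1)\sum_{\alpha\in\Phi^+}\frac{\|\ca\|^2}{4\sinh^2(\ca/2)},\\
\delta_0^{-c}\,(-2F)\,\delta_0^{c}&=\nabla^2-c(c+1)\sum_{\alpha\in\Phi^+}\frac{\|\ca\|^2}{\ca^2}.
\end{align*}
\end{enumerate}
\end{theorem}

\subsection{The Operator}

Define numbers $\psi_j$ and invariants $p_j\in S^W_{2j}$ by
\[\psi(z):=\frac1{z^2}-\frac1{4\sinh^2(z/2)}=\sum_{j\ge0}\psi_jz^{2j}=\frac1{12}-\frac{z^2}{240}+\frac{z^4}{6048}-\cdots,\]
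\[p_j(x):=\sum_{\alpha\in\Phi^+}m_\alpha\langle\ca,x\rangle^{2j}.\]
Only finitely many $p_j$ act nontrivially on $L^W$.

\begin{theorem}[Sizes are eigenvalues]\label{thm:spectrum}
We have $\mu=n_1v/24$. The eigenvalues of
\[\M:=-hF+\frac uh\sum_{j\ge1}\psi_jp_j\]
on $L^W$, with multiplicity, are the numbers $\size(\lambda)-\mu$ for $\lambda\in\core(\wa,b)$. In particular, $\mu_k=\tr(\M^k)$ for all $k$.
\end{theorem}

\begin{proof}
Let $c=b/h$. The point $c\crho$ is interior to an alcove, so its stabilizer in $\wa$ is trivial. Hence the vectors $\lambda-c\crho$, for $\lambda\in\Q$, lie in distinct $W$-orbits. Given a dominant $\lambda$, choose $p\in S^W$ such that $p(\lambda-c\crho)\ne p(\lambda'-c\crho)$ for the finitely many dominant $\lambda'<\lambda$. The triangular eigenvalue equation for $p(D)$ shows that the coefficients of $P_\lambda$ are rational functions of the parameter, regular at $b/h$. So Theorem~\ref{thm:HO}(2) remains valid at $c=b/h$.

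At this value no denominator in the formula for $P_\lambda(0)$ vanishes. A numerator vanishes only for $\alpha=\amax$ and $j=b$. Thus $P_\lambda(0)\ne0$ for every $\lambda\in b\ac\cap\Q$.

Let $\widehat S\supset\C[\Q]$ be the ring of formal power series on $V$, so that $L=\widehat S/J\widehat S$. The function $(1-e^{-z})^{-1}-z^{-1}$ is regular at $0$. Therefore $D_\xi-y_\xi$ is an $\widehat S$-linear combination of elements of $W$, and $D_\xi$ acts on $L$. For $\lambda\in b\ac\cap\Q$, the image of $P_\lambda$ in $L^W$ is nonzero, because its constant term is. These images are joint eigenvectors of the $p(D)$ with distinct joint eigenvalues. There are $\Cat(b)$ of them, so they form a basis of $L^W$.

The function $G=(\delta_0/\delta)^c$ is invariant and analytic near $0$, with $G(0)=1$. So the $GP_\lambda$ also give a basis of $L^W$. By Theorem~\ref{thm:HO}(3),
\[\Bigl(-2F+c(c+1)\sum_{\alpha\in\Phi^+}\|\ca\|^2\psi(\ca)\Bigr)GP_\lambda=\|\lambda-c\crho\|^2\,GP_\lambda\]
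near $0$ in the dominant chamber, and hence in $\widehat S$. Multiply by $h/2$, and use $c(c+1)=u/h^2$, $\|\ca\|^2=2m_\alpha$ and $p_0=hn_1/2$. By~\eqref{eq:zise}, the numbers $\zise(\lambda)$ are the eigenvalues of
\[\frac{n_1u}{24}-\frac{\|\crho\|^2}{2h}+\M.\]
Each term of $\M$ changes the degree, so $\tr\M=0$ and $\mu=n_1u/24-\|\crho\|^2/2h$. For $b=1$ the only core is $0$, which has size $0$. This gives the identity
\begin{equation}\label{eq:strange}
\frac{\|\crho\|^2}{2h}=\frac{n_1(h+1)}{24},
\end{equation}
and hence $\mu=n_1v/24$ for all $b$.
\end{proof}

In simply-laced types,~\eqref{eq:strange} is the strange formula of H.~Freudenthal and H.~de Vries.

\subsection{Theorem~\ref{thm:var}: Variance}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
The operator $F$ has degree $-2$ and $p_j$ has degree $2j$. The only words of degree zero in $\M^2$ are therefore $Fp_1$ and $p_1F$. By~\eqref{eq:sums}, $p_1=\frac{2hn_2}{n}E$. Lemma~\ref{lem:sl2} now gives
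\[\mu_2=\frac{2u}{240}\tr(Fp_1)=\frac{u}{120}\cdot\frac{2hn_2}{n}\cdot\frac{nv}{24}=\frac{n_2\,huv}{1440}.\qedhere\]
\end{proof}

Likewise, the words of degree zero in $\M^3$ are the three cyclic rotations of $F^2p_2$, so
\begin{equation}\label{eq:mu3}
\mu_3=\frac{hu}{2016}\tr(F^2p_2).
\end{equation}

\subsection{Theorem~\ref{thm:poly}: Polynomiality}

\begin{proposition}\label{prop:word}
Let $U$ be a word of degree zero in $F,p_1,p_2,\dots$. There is a polynomial $\tau_U$ such that $\tau_U(b)=\Tr(U\mid L^W)$ for all positive $b$ coprime to $h$. It vanishes at $-e_1,\dots,-e_n$.
\end{proposition}

\begin{proof}
For an arbitrary integer $b$, let $U$ act on $\Omega^j_d$ with parameter $c=b/h$, and put
\[\chi(b):=\sum_{j=0}^n\sum_{d\ge0}(-1)^jq^{d+bj}\Tr(U\mid\Omega^j_d)\in\C((q)).\]
Each of these traces is a polynomial in $b$ of degree at most twice the length of $U$. Hence
\begin{equation}\label{eq:chi}
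\chi(b)=\sum_{j,l}q^{bj}b^lf_{jl}(q),
\end{equation}
where the sum is finite and the $f_{jl}\in\C[[q]]$ are independent of $b$.

If $b$ is positive and coprime to $h$, then Lemma~\ref{lem:koszul} and~\eqref{eq:res} show that $\chi(b)$ is the graded trace of $U$ on $L^W$. In particular it is a polynomial in $q$.

If $b=-e_i$, apply Lemma~\ref{lem:koszul} to $\theta(\xi)=\partial_\xi t_i$. The map $d^-:\Omega^j_d\to\Omega^{j+1}_{d+e_i}$ is exterior multiplication by $dt_i$. It commutes with $U$ and preserves $d+bj$, and the resulting complex is exact by Solomon's theorem. Hence $\chi(-e_i)=0$.

We claim that the $f_{jl}$ are rational functions. Suppose that polynomials $r_{jl}(q)$ satisfy $\sum q^{bj}b^lr_{jl}=0$ for all positive $b$ coprime to $h$. For large $b$, different values of $j$ involve disjoint sets of powers of $q$. So $\sum_lb^lr_{jl}=0$ for infinitely many $b$, and all $r_{jl}$ vanish. The linear system~\eqref{eq:chi}, with $b$ positive and coprime to $h$, therefore has full column rank over $\C(q)$. Its left sides lie in $\C(q)$, which proves the claim.

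We may now substitute $q=e^t$ in~\eqref{eq:chi} and expand as a Laurent series in $t$. The constant term of $\sum e^{bjt}b^lf_{jl}(e^t)$ is a polynomial in $b$, and it has both required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $\Sigma_k(b):=\Cat(b)\mu_k=\Tr(\M^k\mid L^W)$. There are finitely many words of length $k$ and degree zero. Each contains some $p_j$, so its coefficient in $\M^k$ is a constant times a positive power of $u$. By Proposition~\ref{prop:word}, $\Sigma_k$ is a polynomial in $b$ that vanishes at $0$ and at every $-e_i$. Next we show that
\begin{equation}\label{eq:recip}
\Sigma_k(-h-b)=(-1)^n\Sigma_k(b).
\end{equation}

This is an instance of Ehrhart reciprocity, as in~\cite{Joh,TW}. Put $a_0=1$, $\cw_0=0$ and $\nu_i=\cw_i-a_i\crho/h$. Summing over all integers $b\ge0$, we have
\[R(t,\xi):=\sum_{b\ge0}t^b\sum_{x\in b\ac\cap\cwl}e^{\langle\xi,x-b\crho/h\rangle}=\prod_{i=0}^n\frac1{1-t^{a_i}e^{\langle\xi,\nu_i\rangle}}.\]
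Since $\sum a_i=h$ and $\sum\nu_i=0$, we get $R(1/t,-\xi)=(-1)^{n+1}t^hR(t,\xi)$. Apply the $j$th power of the Laplacian in $\xi$ and set $\xi=0$. By~\cite[Propositions 4.2.3 and 4.4.1]{Sta}, the sum of $\|x-b\crho/h\|^{2j}$ over $b\ac\cap\cwl$ is a quasipolynomial in $b$ with the symmetry~\eqref{eq:recip}.

As $v$ is invariant under $b\mapsto-h-b$, the same holds for the sum of $(\zise-n_1v/24)^k$. By Theorem~\ref{thm:recall}(2), this last quasipolynomial equals $[\cwl:\Q]\,\Sigma_k$ at the positive integers coprime to $h$, and therefore at all integers coprime to $h$. This proves~\eqref{eq:recip}.

If an exponent is repeated, then it is $h/2$, it occurs twice, and $n$ is even. In that case~\eqref{eq:recip} shows that $\Sigma_k$ vanishes to even order at $-h/2$. In all cases, then, $\Cat$ divides $\Sigma_k$, and $\mu_k$ is a polynomial in $b$.

This polynomial is invariant under $b\mapsto-h-b$ and has degree at most $2k$ by~\eqref{eq:range}. It is thus a polynomial in $u$ of degree at most $k$. It vanishes at $b=0$, since $\Cat(0)\neq0$, and at $b=1$, where there is only one core. So it is divisible by $uv$. Finally, $\kappa_k$ is a linear combination of products $\mu_{k_1}\cdots\mu_{k_s}$ with $k_i\ge2$ and $\sum k_i=k$, so it has the same form.
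\end{proof}

\section{Parabolic Subsystems}\label{sec:parabolic}

\subsection{$\size$ on a Finite Torus}

Let $b$ be a prime. Define $\phi:\F_b\to[-1,1]$ by
\[\phi(j):=\frac{j(j-b)}{2b^2}+\frac{b^2-1}{12b^2}\qquad(0\le j\le b).\]
This function is even and has mean zero. For a parabolic subsystem $\Psi$, let $T_\Psi:=\operatorname{Hom}(\Z\Psi,\F_b)$. For $x\in T_\Psi$, put
\[Y_\Psi(x):=\sum_{\alpha\in\Psi\cap\Phi^+}m_\alpha\phi(x(\alpha)),\qquad\Psi_x:=\{\alpha\in\Psi:x(\alpha)=0\}.\]
The function $Y_\Psi$ is invariant under the Weyl group $W(\Psi)$.

\begin{lemma}\label{lem:torus}
Let $b$ be a prime not dividing $h$. Up to an additive constant, $\size$ on $\core(\wa,b)$ is distributed as $b^2Y_\Phi$ on a uniformly chosen $W$-orbit in $T_\Phi$. The stabilizer of $x\in T_\Phi$ is $W(\Phi_x)$.
\end{lemma}

\begin{proof}
As $b$ does not divide $[\cwl:\Q]$, we have $T_\Phi=\cwl/b\cwl\cong\Q/b\Q$. The simplex $b\ac$ meets each orbit of the affine reflection group $W\ltimes b\Q$ exactly once, and the stabilizers in this group are generated by reflections. So $b\ac\cap\Q$ is a set of representatives for the $W$-orbits in $T_\Phi$, and the stabilizers are as stated. For $x\in b\ac\cap\Q$ and $\alpha\in\Phi^+$ we have $0\le\langle\alpha,x\rangle\le b$. By~\eqref{eq:sums}, both $b^2Y_\Phi(x)$ and $\zise(x)$ then differ from $\frac h2\|x\|^2-b\langle x,\crho\rangle$ by constants.
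\end{proof}

\subsection{Theorem~\ref{thm:local}: Expanding the Cumulants}

Fix $k\ge2$. By induction on the rank, define $g_k(X;b)$ for \emph{every} irreducible type $X$ by requiring that
\begin{equation}\label{eq:gdef}
\kappa_k(\Phi;b)=\sum_{\Psi}m_\Psi^k\,g_k(\Psi;b)
\end{equation}
for all $\Phi$, where the sum is over all irreducible parabolic subsystems. By Theorem~\ref{thm:poly}, each $g_k(X;b)$ is a polynomial of degree at most $2k$ that is divisible by $b(b-1)$. What must be proved is the finer degree bound and the vanishing in large rank.

\begin{proposition}\label{prop:degree}
We have $\deg g_k(\Phi;b)\le3k-1-n$. In particular, $g_k(\Phi;b)=0$ if $n>3k-3$.
\end{proposition}

\begin{proof}
Let $b>h$ be a prime so large that linearly independent sets of roots remain independent in $\Z\Phi/b\Z\Phi$. Then every $\Psi_x$ is parabolic, and every restriction $T_\Phi\to T_\Psi$ is surjective. For each parabolic $\Psi$, possibly reducible or empty, put
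\[Z_\Psi(t):=\operatorname*{\mathbb{E}}_{x\in T_\Psi}\Bigl(|W(\Psi_x)|\,e^{tY_\Psi(x)}\Bigr),\qquad K(\Psi):=k!\,b^{2k}\,[t^k]\log Z_\Psi(t).\]
Weighting points by the orders of their stabilizers gives all orbits equal weight. So Lemma~\ref{lem:torus} shows that $K(\Psi)=m_\Psi^k\kappa_k(\Psi;b)$ for irreducible $\Psi$. In general $Z_\Psi$ is the product of the corresponding functions for the components of $\Psi$. By~\eqref{eq:gdef},
\begin{equation}\label{eq:K}
K(\Psi)=\sum_{\substack{\Psi'\subseteq\Psi\\\text{irreducible parabolic}}}m_{\Psi'}^k\,g_k(\Psi';b).
\end{equation}

We now expand $K(\Psi)$ in a second way. Define integers $\beta(\Theta)$, for parabolic $\Theta$, by $|W(\Psi)|=\sum_{\Theta\subseteq\Psi}\beta(\Theta)$. In particular $\beta(\emptyset)=1$. A \emph{cluster} of length $l\ge0$ is a tuple $\pi=(\Theta;\gamma_1,\dots,\gamma_l)$, where $\Theta$ is parabolic and the $\gamma_i$ are positive roots. Its weight is
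\[w(\pi):=\frac{\beta(\Theta)}{l!}\operatorname*{\mathbb{E}}_{x\in T_\Phi}\Bigl(\mathbf 1_{\Theta\subseteq\Phi_x}\prod_{i=1}^lm_{\gamma_i}\phi(x(\gamma_i))\Bigr).\]
Then $Z_\Psi(t)=\sum w(\pi)t^l$, summed over the clusters contained in $\Psi$. The empty cluster contributes $1$. The weights have two properties.
\begin{enumerate}
\item We have $w(\pi)=O(b^{-\rk\Theta})$, since $\Theta\subseteq\Phi_x$ has probability $b^{-\rk\Theta}$.
\item If $l\ge1$ and $w(\pi)\ne0$, then the roots in $\pi$ span a space of dimension at most $\rk\Theta+l-1$. Otherwise the $x(\gamma_i)$ would be independent and uniform given $\Theta\subseteq\Phi_x$, while $\phi$ has mean zero.
\end{enumerate}
Taking logarithms gives
\begin{equation}\label{eq:cluster}
[t^k]\log Z_\Psi(t)=\sum_{s\ge1}\frac{(-1)^{s-1}}{s}\sum_{(\pi_1,\dots,\pi_s)}w(\pi_1)\cdots w(\pi_s),
\end{equation}
where the $\pi_i$ are nonempty clusters in $\Psi$ of total length $k$. Let $d=\sum_i\rk\Theta_i$, so that $s\le k+d$. There are finitely many clusters of length at most $k$. By (1), the terms with a given $d$ therefore have total absolute value at most $C^{k+d}b^{-d}$, where $C$ depends only on $\Phi$ and $k$. This justifies the expansion for large $b$.

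Sort the terms of~\eqref{eq:cluster} by the parabolic subsystem that $\pi_1,\dots,\pi_s$ span together, and compare with~\eqref{eq:K}. M\"obius inversion on the lattice of parabolic subsystems shows that $g_k(\Phi;b)$ is $k!\,b^{2k}$ times the sum of the terms that span $\Phi$. Some $\pi_i$ has positive length, so by (2) every nonzero term of this kind has $n\le d+k-1$. Hence
\[g_k(\Phi;b)=O\bigl(b^{2k-(n-k+1)}\bigr)\]
as $b\to\infty$ through the primes. This is the degree bound. The last assertion follows from divisibility by $b(b-1)$.
\end{proof}

Listing the irreducible parabolic subsystems of the classical types turns~\eqref{eq:gdef} into
\begin{equation}\label{eq:classical}
\begin{aligned}
\kappa_k(A_n;b)&=\sum_{r\ge1}\binom{n+1}{r+1}g_k(A_r;b),\\
\kappa_k(X_n;b)&=\varepsilon^k\sum_{r\ge1}2^r\binom{n}{r+1}g_k(A_r;b)+\sum_{r\ge1}\binom nr g_k(X_r;b).
\end{aligned}
\end{equation}
Here $X\in\{B,C,D\}$, with $\varepsilon=2$ for $X=C$ and $\varepsilon=1$ otherwise. In low rank we read $g_k(B_1;b)=2^kg_k(A_1;b)$, $C_1=A_1$, $D_3=A_3$ and $g_k(D_1;b)=g_k(D_2;b)=0$. By Proposition~\ref{prop:degree}, all these expressions are polynomials in $n$ and $b$.

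\begin{proof}[Proof of Theorem~\ref{thm:local}]
It remains to show that $g_k(X;b)=0$ when $\rk X>2k$. For $k\le3$ this follows from Proposition~\ref{prop:degree}. For $k\ge4$, the type $X$ must be classical.

Fix an odd prime $b$. In each classical family, $b$ is coprime to $h$ for infinitely many $n$. For these $n$,~\eqref{eq:range} and~\eqref{eq:strange} give $\size=O(n^2)$. So the polynomials~\eqref{eq:classical} have degree at most $2k$ in $n$. The first line forces $g_k(A_r;b)=0$ for $r\ge2k$, and the second then forces $g_k(X_r;b)=0$ for $r>2k$. Since this holds for all odd primes $b$, it holds identically.
\end{proof}

\begin{example}
For $X=A_1,A_2,A_3$, the polynomial $g_2(X;b)$ is $b(b-1)/720$ times $(b+2)(b+3)$, $6(b+3)$ and $12$, respectively. The degree bound is attained in all three cases. These three polynomials determine the variance in every simply-laced type.
\end{example}

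\subsection{Corollary~\ref{cor:limit}: The Limit Law}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Fix $k\ge2$, and note that
\[(hu)^k\ge\max(h,b)^{2k}\min(h,b)^k.\]
A monomial $h^ib^j$ with $i,j\le2k$ is therefore $O((hu)^k)$ if $i+j\le3k$, and $o((hu)^k)$ if $i+j<3k$.

By~\eqref{eq:classical} and the degree bounds, $\kappa_k(A_{h-1};b)/(hu)^k$ is bounded. So is the normalized mean. All moments of $\size/(hu)$ are thus bounded in type $A$, and the convergence in Theorem~\ref{thm:EZ} extends to the cumulants:
\[\kappa_k(A_{h-1};b)/(hu)^k\longrightarrow2\,\kappa_k(\omega^2/8).\]
In types $B$, $C$ and $D$ we have $n=h/2$ or $n=h/2+1$. Both $2^r\binom n{r+1}-\frac12\binom h{r+1}$ and $\binom nr$ are then polynomials in $h$ of degree at most $r$. Using~\eqref{eq:classical} and the degree bounds again, we obtain
\[\kappa_k(X_n;b)=\tfrac12\varepsilon^k\kappa_k(A_{h-1};b)+o((hu)^k).\]
Also, $\mu/(hu)=n_1v/(24hu)$ tends to $\varepsilon/48$, the mean of $\varepsilon\omega^2/8$. Hence every cumulant of $\size/(hu)$ tends to that of $\varepsilon\omega^2/8$. The moment generating function of $\omega^2$ is finite near $0$, so the method of moments applies.
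\end{proof}

\section{Calculations}\label{sec:calc}

By Theorem~\ref{thm:poly}, $\mu_3=\frac{huv}{60480}(\gamma_1u-\gamma_0)$ for some constants $\gamma_1$ and $\gamma_0$ depending on $\Phi$. We now determine them.

\subsection{Theorem~\ref{thm:third} in type $D_4$ and the exceptional types}\label{sec:exc}

In the exceptional types, every invariant of degree $4$ is a multiple of $E^2$. In type $D_4$ the same is true of $p_2$, which is invariant under $\operatorname{Aut}(D_4)=W(F_4)$. The mean of $\langle\ca,x\rangle^4$ over the unit sphere is $3\|\ca\|^4/(n(n+2))$. So~\eqref{eq:sums} gives $p_2=\frac{24hn_3}{n(n+2)}E^2$ in these types. By~\eqref{eq:mu3} and Lemma~\ref{lem:sl2},
\[\gamma_1u-\gamma_0=\frac{hn_3}{2(n+2)}\bigl((5n-2)(u-h-1)-(h+2)^2-12\sigma-20\bigr).\]
This yields the following values, all of which agree with Theorem~\ref{thm:third}.
\[\begin{array}{c|cccccc}
&G_2&F_4&D_4&E_6&E_7&E_8\\\hline
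h&6&12&6&12&18&30\\
n_3&28&18&4&6&7&8\\
\sigma&4&13&2&10&24&70\\
\gamma_1&168&324&36&126&231&456\\
\gamma_0&3948&10908&468&3150&9345&36744
\end{array}\]

\begin{example}
Let $b=5$. In type $G_2$ the sizes are $0,1,2,9,28$, so $(\mu,\mu_2,\mu_3)=(8,110,1386)$. In type $F_4$ they are $0,1,2,3,9,14,16,22,35,78$, so $(\mu,\mu_2,\mu_3)=(18,510,20196)$. These are the values given by our formulas.
\end{example}

\subsection{Theorem~\ref{thm:third} in simply-laced types}

Say that a function $f$ on the irreducible simply-laced types has \emph{order at most $d$} if $f(\Phi)=\sum_\Psi g(\Psi)$ for some function $g$ on types, where $\Psi$ runs over the irreducible parabolic subsystems of rank at most $d$. Such an $f$ is determined by its values in rank at most $d$.

The function $nh=2|\Phi^+|$ has order at most $1$, and $N$ has order at most $4$. Multiplication by $h$ raises the order by at most one, since Lemma~\ref{lem:h} gives
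\[h\,g(\Psi)=h(\Psi)g(\Psi)+\sum_{\Psi'}\bigl(h(\Psi')-h(\Psi)\bigr)g(\Psi).\]

The coefficients of $b^6$ and $b^4$ in $huv(\gamma_1u-\gamma_0)$ are
\[h\gamma_1\qquad\text{and}\qquad(3h^2-h-1)h\gamma_1-h\gamma_0,\]
and they determine $\gamma_1$ and $\gamma_0$. For the true third moment, both have order at most $4$ by Proposition~\ref{prop:degree}. For the values claimed in Theorem~\ref{thm:third}, both are linear combinations of $nh,nh^2,nh^3,nh^4$ and $N$, so they also have order at most $4$. It therefore suffices to check the types $A_1,A_2,A_3,A_4$ and $D_4$. These are covered by Theorem~\ref{thm:A} and Section~\ref{sec:exc}.

The same argument gives a uniform leading coefficient for the fourth moment.

\begin{corollary}\label{cor:fourth}
In simply-laced types, the coefficient of $b^8$ in $\mu_4$ is
\[\frac{nh\,(7nh+12h^2-44h+36)}{4838400}.\]
\end{corollary}

\begin{proof}
In type $A$ this coefficient is $nh(19h^2-51h+36)/4838400$ by~\cite[Theorem 4]{EZ}, which agrees with the claim because $n=h-1$. By Theorem~\ref{thm:var}, the claim is equivalent to
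\[[b^8]\,\kappa_4=\frac{nh(12h^2-44h+36)}{4838400}.\]
Both sides have order at most $3$, and all irreducible simply-laced types of rank at most $3$ are of type $A$.
\end{proof}

In type $D_n$ this is $nh(31n^2-99n+86)/2419200$, as predicted in~\cite[Conjecture 8.5]{TW}.

\subsection{Theorem~\ref{thm:third} in types $B_n$ and $C_n$}

\subsubsection{The limit $b\to\infty$}

Let $\phi_\infty$ be the $1$-periodic function equal to $\frac12(z^2-z+\frac16)$ on $[0,1]$, so that
\[\phi_\infty(z)=\sum_{j\ne0}\frac{e^{2\pi ijz}}{(2\pi j)^2}.\]
Pass to the limit of Riemann sums over $\ac$ in the proof of Lemma~\ref{lem:torus}. This shows that $h\gamma_1/60480$ is the mean of
\[\Bigl(\sum_{\alpha\in\Phi^+}m_\alpha\phi_\infty(\langle\alpha,x\rangle)\Bigr)^3\]
over $\ac$. By $\wa$-invariance we may average over $V/\Q$ instead.

Consider a product of three factors $\phi_\infty(\langle\alpha,x\rangle)$. If the three roots are equal, its mean is $\int_0^1\phi_\infty^3=1/30240$. If they are distinct and satisfy a primitive integer relation $i\alpha+i'\alpha'+i''\alpha''=0$, its mean is
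\[\sum_{j\ne0}\frac{1}{(2\pi j)^{6}(ii'i'')^{2}}=\frac1{30240\,(ii'i'')^2}.\]
In all other cases its mean is zero. Therefore
\[\frac{h\gamma_1}{2}=\sum_{\alpha\in\Phi^+}m_\alpha^3+6\sum_{\{\alpha,\alpha',\alpha''\}}\frac{m_\alpha m_{\alpha'}m_{\alpha''}}{(ii'i'')^2},\]
where the last sum is over the coplanar triples of distinct positive roots.

In $B_n$ and $C_n$ there are $4\binom n3$ parabolic subsystems of type $A_2$, each contributing $\varepsilon^3$ to that sum. There are $\binom n2$ of type $B_2$, each contributing $4+4+\frac12+\frac12=9$. Hence
\[n\gamma_1=\begin{cases}
n(n-1)+8n+54\binom n2+24\binom n3&\text{in type }B_n,\\[2pt]
8n(n-1)+n+54\binom n2+192\binom n3&\text{in type }C_n.
\end{cases}\]
These are the stated values of $\gamma_1$.

\subsubsection{The value $b=3$}

Suppose that $3\nmid n$. In the usual coordinates, the $W$-orbits in $T_\Phi=\F_3^n$ are represented by $x=(1^j,0^{n-j})$ for $0\le j\le n$. By Lemma~\ref{lem:torus}, $\size$ is a constant minus the sum of $m_\alpha$ over the positive roots with $x(\alpha)\ne0$. This sum is
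\[2j+\tbinom j2+2j(n-j)\ \text{ in type }B_n,\qquad j+2\tbinom j2+4j(n-j)\ \text{ in type }C_n.\]
Put $z=j-n/2$. Up to additive constants, $\size$ is then $\frac32(z^2-\frac{n+3}3z)$ in type $B_n$ and $3(z^2-\frac n3z)$ in type $C_n$. The formulas for power sums show that the third moment about the mean of $z^2-sz$ is
\[\frac{(n-1)n(n+2)(n+3)\,(n^2+2n-15+63s^2)}{3780}.\]
For $b=3$ we have $u=6n+9$ and $huv/60480=n(n+2)(2n+3)/2520$. It follows that
\[(6n+9)\gamma_1-\gamma_0=\begin{cases}
9(n-1)(n+3)(n+4)&\text{in type }B_n,\\
18(n-1)(n+3)(4n-5)&\text{in type }C_n.
\end{cases}\]
This gives the stated values of $\gamma_0$ when $3\nmid n$. By~\eqref{eq:classical}, $\mu_3$ is a polynomial in $n$ and $b$, so the formulas hold for all $n$. This completes the proof of Theorem~\ref{thm:third}.\qed

\section{Open Problems}\label{sec:open}

\subsection{Closed Forms}

Theorem~\ref{thm:local} reduces each cumulant, in all types and for all $b$, to a finite computation. It does not give a closed form for $g_k$, and our evaluation of the third moment still separates cases.

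\begin{openproblem}
Evaluate $\tr(F^2p_2)$ without using the classification. Find the lower coefficients of the fourth moment, completing Corollary~\ref{cor:fourth}.
\end{openproblem}

\subsection{Noncrystallographic Types}

The definition of $\M$ uses the roots but not the lattice. After a choice of root lengths, it makes sense for any finite Coxeter group whenever the module $L$ exists.

\begin{openproblem}
Describe the eigenvalues of $\M$ in types $H_3$, $H_4$ and $I_2(m)$.
\end{openproblem}

\end{document}
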